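\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Poly}{\mathcal{O}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\full}{\mathsf{f}}
\newcommand{\red}{\mathsf{r}}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[$K$-theory of quantum automorphism groups]{A direct computation of the $K$-theory of quantum automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

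\subjclass[2020]{46L80, 46L67, 19K35}

\maketitle

\begin{abstract}
We give a direct proof of Voigt's formula for the $K$-theory of quantum automorphism groups of finite dimensional $C^*$-algebras. The $K$-groups are read off from a Mayer--Vietoris sequence involving three finite dimensional algebras. Its exactness is reduced to the maximal torus of $SO_q(3)$ by a single Fredholm module, built from explicit $2\times 2$ matrices. The Baum--Connes conjecture for quantum groups is not used.
\end{abstract}

\section{Introduction}

Wang \cite{Wang} associated a compact quantum group $G=\Qut(A,\omega)$ of symmetries to a finite dimensional $C^*$-algebra $A$ with a state $\omega$. The best known examples are the quantum permutation groups $S_n^+$, for which $A=\CC^n$. If $\omega$ is a $\delta$-form and $\dim A\geq 4$, the representation category of $G$ is that of some $SO_q(3)$, by work of Banica \cite{Ba1}, \cite{Ba2} and of De Rijdt and Vander Vennet \cite{dRV}.

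The $K$-theory of $C(G)$ was determined by Voigt \cite{V2}. His proof starts from the strong Baum--Connes property of the dual of $SU_q(2)$ \cite{V1}, which rests on Kasparov theory equivariant under a Drinfeld double and on Poincar\'e duality for the Podle\'s sphere \cite{NV}. This property is passed to $SO_q(3)$ and then to $G$, the torsion of the dual of $G$ is classified, and a projective resolution is constructed in a triangulated category in the sense of Meyer and Nest \cite{MN}. Related computations such as \cite{DY}, \cite{FM}, \cite{FT}, \cite{HN} take \cite{V1} or \cite{V2} as input, and we know of no earlier proof of the formula that avoids this route.

Our purpose is to prove the formula without any of these steps. A matrix algebra $B$ over $C(G)$ contains two natural finite dimensional subalgebras $S$ and $M$ with a common subalgebra $D$. We show that there is an exact sequence
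$$
0\to K_1(C(G))\to K_0(D)\to K_0(S)\oplus K_0(M)\to K_0(C(G))\to 0,
$$
as if $B$ were the amalgamated free product $S*_DM$. For $SO_q(3)$, equivariantly under left and right translations by the maximal torus, this is a calculation with Laurent polynomials. The general case is a retract of this one, and the retraction is given by a Fredholm module. Apart from the monoidal equivalence and basic facts on compact quantum groups and $SU_q(2)$, we use only classical $K$-theory as in \cite{Bl}. We do not reprove the Baum--Connes property itself.

Several ideas are borrowed. Reduction to a maximal torus by means of a Dolbeault operator goes back to Atiyah \cite{At}. Our Fredholm module is a form of the Dirac operator on the Podle\'s sphere, and its deformation along the complementary series is the analytic idea of \cite{V1}. We derive both from scratch, using half-braidings as in \cite{NY}; the complementary series was transported along monoidal equivalences in \cite{DFY}. What is different here is that only the non-equivariant class of this module is needed, and that the Mayer--Vietoris square takes the place of the homological algebra.

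The text is arranged as follows. Section \ref{secqg} sets up conventions for $SU_q(2)$ and for linking algebras. Section \ref{secqut} introduces the algebras $D,S,M$. The Fredholm module is constructed in section \ref{secfred}, and the main theorem is proved in section \ref{seck}.

Finally, a word on notation. Tensor products of $C^*$-algebras are spatial, and we use leg numbering. Coactions are written on the right, a choice which does not affect the $C^*$-algebras involved. The full and reduced algebras of functions on $G$ are $C^\full(G)$ and $C^\red(G)$. Haar states are denoted by $h$ and counits by $\epsilon$.

\section{Compact quantum groups and fibre functors}\label{secqg}

The material in this section is standard, see \cite{KS}, \cite{NT}.

Let $0<q\leq1$ and $[n]=q^{1-n}+q^{3-n}+\dots+q^{n-1}$, so that
\begin{equation}\label{qnumber}
q^b[a]+q^{-a}[b]=[a+b].
\end{equation}
A finite dimensional unitary representation $U$ of $SU_q(2)$ is given by a unitary $u^U\in\End(U)\otimes\Poly(SU_q(2))$, and $u^{U\otimes U'}=u^U_{13}u^{U'}_{23}$. We write $u_{\xi,\eta}$ for its coefficients, antilinear in $\xi$. The circle $\TT\subset SU_q(2)$ acts on $U$ by $U(z)=z^{\wt}$, where $\wt$ is the weight.

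The irreducible representation $V_l$, $l\in\mathbb N_0$, has an orthonormal basis of vectors $e_{a,b}$ of weight $a-b$, where $a,b\geq0$ and $a+b=l$. We put $V=V_1$, $e_+=e_{1,0}$, $e_-=e_{0,1}$ and $u=u^V$. Every $V_l$ is contained in a tensor power of $V$. Our normalisation is that the raising operator $X$ sends $e_{a,b}$ to $([a+1][b])^{1/2}e_{a+1,b-1}$ and acts on tensor products as $X\otimes q^{-\wt/2}+q^{\wt/2}\otimes X$. The Clebsch--Gordan isometries $V_l\to V\otimes V_{l-1}$ and $V_l\to V\otimes V_{l+1}$ then send $e_{a,b}$ to
\begin{gather}
[l]^{-\frac12}\bigl(q^{\frac b2}[a]^{\frac12}\,e_+\otimes e_{a-1,b}+q^{-\frac a2}[b]^{\frac12}\,e_-\otimes e_{a,b-1}\bigr),\label{cg1}\\
[l+2]^{-\frac12}\bigl(q^{-\frac{a+1}2}[b+1]^{\frac12}\,e_+\otimes e_{a,b+1}-q^{\frac{b+1}2}[a+1]^{\frac12}\,e_-\otimes e_{a+1,b}\bigr),\label{cg2}
\end{gather}
respectively. Flipping the tensor factors and replacing $q$ by $q^{-1}$ gives the isometries $V_l\to V_{l\mp1}\otimes V$.

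The representations containing only $V_l$ with $l$ even form the category $\Rep(H)$ of $H=SO_q(3)$, and $C(H)$ is the even part of $C(SU_q(2))$. The quantum group $H$ is coamenable, so $\epsilon$ is bounded and $h$ is faithful on $C(H)$. Its maximal torus is $T=\TT/\{\pm1\}$, and $\chi_z:C(H)\to\CC$ denotes evaluation at $z\in T$.

For a unitary fibre functor $F$ on $\Rep(H)$ we suppress the unitaries $F(U\otimes U')\cong FU\otimes FU'$. The forgetful functor is denoted by $\iota$.

\begin{definition}
Let $E,F$ be unitary fibre functors on $\Rep(H)$. The linking algebra $C(E,F)$ is the universal unital $C^*$-algebra generated by the coefficients of unitaries $w^U\in\Hom(FU,EU)\otimes C(E,F)$ which are natural in $U\in\Rep(H)$ and satisfy $w^{U\otimes U'}=w^U_{13}w^{U'}_{23}$.
\end{definition}

This algebra is nonzero, and the coefficients of the $w^U$ for irreducible $U$ span a dense $*$-subalgebra \cite{BdRV}. For any third fibre functor $E'$, the formula $w^U\mapsto w^U_{12}w^U_{13}$ defines a $*$-homomorphism
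$$
\Delta:C(E,F)\to C(E,E')\otimes C(E',F),
$$
and these maps are coassociative. The algebra $C(F,F)$ is the full algebra of the compact quantum group determined by $F$, with counit $w^U\mapsto1$. In particular $C(\iota,\iota)=C(H)$.

\section{Quantum automorphism groups}\label{secqut}

We now describe quantum automorphism groups by fibre functors, and define the algebras entering the Mayer--Vietoris sequence.

Let $A$ be a finite dimensional $C^*$-algebra with $\dim A\geq4$. A faithful state $\omega$ on $A$ is a $\delta$-form if the multiplication $m$ satisfies $mm^*=\delta^2$ for the GNS inner products. Then $\delta^2\geq\dim A$, so $\delta=q+q^{-1}$ for a unique $q\in(0,1]$. We fix this $q$, and we let $G=\Qut(A,\omega)$ be the universal compact quantum group acting on $A$ and preserving $\omega$.

Let $\nu\in V\otimes V$ be an invariant unit vector. The map $x\mapsto(x\otimes1)\nu$ identifies $\End(V)$ with $Q=V\otimes V$. This makes $Q$ an algebra in $\Rep(H)$, namely $M_2(\CC)$ with the GNS inner product of a $\delta$-form, and $H$ is its quantum automorphism group \cite{So}. The following is thus a special case of \cite[Theorem 4.7]{dRV} and its proof.

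\begin{theorem}\label{monoidal}
There is a unitary fibre functor $\varphi$ on $\Rep(H)$ which takes $Q$, with its multiplication and unit, to the GNS space of $(A,\omega)$, with its multiplication and unit. Moreover $C(\varphi,\varphi)=C^\full(G)$, and $w^Q$ is the defining representation of $G$.
\end{theorem}

Put $L=C(\varphi,\iota)$ and $L'=C(\iota,\varphi)$. The torus $T$ acts on $L$ by $\tau_z=(\id\otimes\chi_z)\Delta$ and on $L'$ by $\tau_z=(\chi_z\otimes\id)\Delta$. Let
$$
Y=\{y\in L\otimes L'\mid(\tau_z\otimes\id)(y)=(\id\otimes\tau_z)(y)\text{ for all }z\in T\}.
$$
By coassociativity, $\Delta:C^\full(G)\to L\otimes L'$ takes values in $Y$. The first part of the next lemma is a special case of \cite{DLRZ}.

\begin{lemma}\label{nuclear}
The algebra $L$ is nuclear, and $\Delta:C^\full(G)\to Y$ factors through $C^\red(G)$.
\end{lemma}

\begin{proof}
By coamenability, the counit of $C(H)$ is a weak$^*$ limit of convex combinations $\psi_i$ of vector states given by vectors in $\Poly(H)\subset L^2(H)$. Each $\psi_i$ kills the coefficients of all but finitely many irreducibles. Hence the unital completely positive maps $(\id\otimes\psi_i)\Delta:L\to L$ have finite rank. They converge pointwise to $(\id\otimes\epsilon)\Delta=\id$, so $L$ is nuclear.

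The map $(\id\otimes h)\Delta:L\to L$ is faithful and kills the coefficients of nontrivial irreducibles, so it is a faithful state. In the same way we get a faithful state on $L'$. The product state on $L\otimes L'$ is faithful and pulls back to the Haar state of $G$. Therefore $\Delta$ vanishes on the kernel of $C^\full(G)\to C^\red(G)$.
\end{proof}

For $F\in\{\iota,\varphi\}$ let $A_F\subset\End(FQ)$ be the $C^*$-algebra of left multiplications, and let $A_F^c$ be its commutant. Thus $A_\varphi=A$, while $A_\iota=\End(V)\otimes1$ and $A_\iota^c=1\otimes\End(V)$. For $w=w^Q$ with coefficients in $C(E,F)$ we have
\begin{equation}\label{conj}
w(A_F\otimes1)w^*\subset A_E\otimes C(E,F),\qquad w^*(A_E^c\otimes1)w\subset A_F^c\otimes C(E,F).
\end{equation}
Indeed, naturality for the multiplication of $Q$ says that $w(a\otimes1)w^*$ is left multiplication by the image of the vector $a\otimes1$ under $w$. This gives the first inclusion. It follows that $w^*(A^c_E\otimes1)w$ commutes with $A_F\otimes1$, which is the second.

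\begin{definition}
Let $B_F=\End(FQ\oplus FQ)\otimes C(F,F)$, and regard $w=w^Q$ as a partial isometry in the upper right corner of $B_F$. We define subalgebras of $B_F$ by
$$
D_F=(A_F^c\oplus A_F)\otimes1,\qquad S_F=\End(FQ\oplus FQ)\otimes1,\qquad M_F=C^*(D_F,w),
$$
and we put
\begin{align*}
P_F&=\{f\in C([0,1],B_F)\mid f(0)\in S_F,\ f(1)\in M_F\},\\
N_F&=\{f\in C_0([0,1),P_F)\mid f(0)\in D_F\},
\end{align*}
where $D_F\subset P_F$ consists of constant functions.
\end{definition}

So $N_F$ is the mapping cone of $D_F\to P_F$. The ideal $C_0((0,1),B_F)\subset P_F$ gives the Mayer--Vietoris sequence
\begin{equation}\label{mv}
\cdots\to K_{*+1}(B_F)\to K_*(P_F)\to K_*(S_F)\oplus K_*(M_F)\to K_*(B_F)\to\cdots,
\end{equation}
in which the map to $K_*(B_F)$ is the difference of the two inclusions.

\begin{lemma}\label{kappa}
For $E,F\in\{\iota,\varphi\}$ there are $*$-homomorphisms
$$
\kappa_{F,E}:N_F\to C(F,E)\otimes N_E\otimes C(E,F)
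$$
such that $(\id\otimes\kappa_{E,E'}\otimes\id)\kappa_{F,E}=(\Delta\otimes\id\otimes\Delta)\kappa_{F,E'}$ and $(\epsilon\otimes\id\otimes\epsilon)\kappa_{F,F}=\id$.
\end{lemma}

\begin{proof}
Let $\Delta^{(2)}:C(F,F)\to C(F,E)\otimes C(E,E)\otimes C(E,F)$ be the iterated comultiplication, and let $w_1,w_2,w_3$ be the copies of $w^Q$ with coefficients in these three factors. Define $\kappa:B_F\to C(F,E)\otimes B_E\otimes C(E,F)$ by
$$
\kappa(x)=\Omega^*(\id\otimes\Delta^{(2)})(x)\,\Omega,\qquad\Omega=\diag(w_1,w_3^*).
$$
The two identities hold on $B_F$ because $\Delta$ takes $w^Q$ to the product of two copies of $w^Q$, and $\epsilon$ takes it to $1$.

Clearly $\kappa$ maps $S_F$ into $C(F,E)\otimes S_E\otimes C(E,F)$. The same holds for $D_F$ by \eqref{conj}. It then holds for $M_F$, since $\kappa(w)=w_1^*(w_1w_2w_3)w_3^*=w_2$. The constructions of $P_E$ and $N_E$ commute with spatial tensor products, so applying $\kappa$ pointwise gives $\kappa_{F,E}$.
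\end{proof}

In particular, $T^2$ acts on $B_\iota$ and on the algebras derived from it by $\tau_{z,z'}=(\chi_z\otimes\id\otimes\chi_{z'})\kappa$. Explicitly, this is conjugation by $\diag(Q(z)^{-1},Q(z'))$ on $\End(Q\oplus Q)$ and $u^U\mapsto U(z)u^UU(z')$ on $C(H)$.

\section{A Fredholm module}\label{secfred}

The goal of this section is to extend the counit of $G$ to a $K$-homology class of $Y$. All calculations take place in $\Rep(SU_q(2))$, and $\varphi$ is applied only at the end.

Let $\Poly=\Poly(SU_q(2))$, with the right regular representation. By the Peter--Weyl theorem, $\Poly$ is the direct sum of the ranges of the intertwiners
$$
J_{a,b}:V_{a+b}\to\Poly,\qquad J_{a,b}(\eta)=q^{(b-a)/2}[a+b+1]^{1/2}\,u_{e_{a,b},\eta}.
$$
We give $\Poly$ the inner product making these isometries with orthogonal ranges, and do not distinguish notationally between such direct sums and their completions. Let $\Poly_\mu$ be the sum of the ranges with $a-b=\mu$. Define an intertwiner $s:\Poly\to\Poly$ by $sJ_{a,b}=J_{a+1,b-1}$, read as zero if $b=0$. It maps $\Poly_\mu$ to $\Poly_{\mu+2}$, and it identifies $\Poly_0$ with $V_0\oplus\Poly_2$.

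Write $|U|$ for the Hilbert space of $U$ with the trivial representation, and let $(e_i)$ be an orthonormal weight basis. Left and right multiplication give intertwiners
\begin{align*}
\ell_U&:U\otimes\Poly\to\Poly\otimes|U|,&\ell_U(\eta\otimes f)&=\sum_iu_{e_i,\eta}f\otimes e_i,\\
r_U&:\Poly\otimes U\to\Poly\otimes|U|,&r_U(f\otimes\eta)&=\sum_iq^{-\wt(e_i)}fu_{e_i,\eta}\otimes e_i,
\end{align*}
which are natural in $U$. Their $e_i$-components raise $\mu$ by $\wt(e_i)$. If factors with trivial representation are simply carried along, associativity of $\Poly$ gives
\begin{equation}\label{rules}
\ell_{U\otimes U'}=\ell_U\ell_{U'},\qquad r_{U\otimes U'}=r_{U'}r_U,\qquad\ell_Ur_{U'}=r_{U'}\ell_U.
\end{equation}

\begin{lemma}\label{lr}
The maps $\ell_U$ and $r_U$ are unitary. For every $\mu$, their commutators with $s$ are compact on $U\otimes\Poly_\mu$ and $\Poly_\mu\otimes U$, respectively.
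\end{lemma}

\begin{proof}
By naturality and \eqref{rules} we may assume $U=V$. Fix $(a,b)\neq(0,0)$, and put $l=a+b-1$ and $\mu=a-b$. There are two copies of $V_l$ in $V\otimes\Poly_\mu$, obtained from $J_{a-1,b-1}$ using \eqref{cg1} and from $J_{a,b}$ using \eqref{cg2}. The map $\ell_V$ sends them into the sum of $J_{a,b-1}(V_l)\otimes e_+$ and $J_{a-1,b}(V_l)\otimes e_-$. Here terms with a negative index are omitted. As $(a,b)$ varies, these blocks exhaust source and target.

For an intertwiner $C:V_l\to V\otimes V_n$ we have $u_{e_\pm\otimes\xi,C\eta}=u_{C^*(e_\pm\otimes\xi),\eta}$. Hence the entries of the block are the coefficients in \eqref{cg1} and \eqref{cg2}, multiplied by the factor $q^{\pm1/2}([n+1]/[l+1])^{1/2}$ from the normalisation of the $J$'s. The result is
$$
\Theta_q(a,b)=\frac1{[a+b]^{1/2}}\begin{pmatrix}q^{b/2}[a]^{1/2}&q^{-a/2}[b]^{1/2}\\q^{-a/2}[b]^{1/2}&-q^{b/2}[a]^{1/2}\end{pmatrix}.
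$$
For $r_V$ the Clebsch--Gordan coefficients have $q$ inverted, and the extra factor $q^{\mp1}$ turns $q^{\pm1/2}$ into $q^{\mp1/2}$. So the block of $r_V$ is $\Theta_{1/q}(a,b)$. Both matrices are symmetric, and orthogonal by \eqref{qnumber}. If $ab=0$, only one entry in the second column is present, and it is $\pm1$. This proves unitarity.

For fixed $\mu$ and large $l$, the commutators with $s$ have the blocks
$$
\Theta_{q^{\pm1}}(a+1,b-1)-\Theta_{q^{\pm1}}(a,b).
$$
These tend to zero, because $\Theta_{q^{\pm1}}(a,b)$ converges as $a,b\to\infty$ with $a-b$ fixed, to a limit independent of $a-b$. Indeed, the squares of its entries tend to $0$ or $1$ if $q<1$, and to $1/2$ if $q=1$.
\end{proof}

A \emph{half-braiding} on a direct sum $\mathcal W$ of irreducibles is a natural family of invertible intertwiners $\sigma_U:U\otimes\mathcal W\to\mathcal W\otimes U$ such that $\sigma_{U\otimes U'}=(\sigma_U\otimes1)(1\otimes\sigma_{U'})$. It is determined by $\sigma_V$, and it is unitary if $\sigma_V$ is. By \eqref{rules}, for every $z>0$ the formula
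$$
\sigma^z_U=r_U^{-1}(1\otimes z^{\wt})\ell_U
$$
defines a half-braiding on each algebraic direct sum $\Poly_\mu$. It is unitary for $z=1$.

\begin{lemma}\label{path}
There are unitary half-braidings $\sigma(t)$ on $\Poly_0$, for $2\leq t\leq\delta$, with the following properties.
\begin{enumerate}
\item $\sigma(2)=\sigma^1$.
\item On $\Poly_0=V_0\oplus\Poly_2$, $\sigma(\delta)$ is the sum of the trivial half-braiding and $\sigma^1$.
\item For each $U$, $\sigma(t)_U-\sigma(\delta)_U$ is a norm continuous path of compact operators.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\in\{0,2\}$. The blocks of $\sigma^z_V$ on $\Poly_\mu$ are indexed by $m\geq1$, with $a=m+\mu/2$ and $b=m-\mu/2$. The $m$-th block involves the summands $V_{2m-2}$ and $V_{2m}$ of $\Poly_\mu$. It equals $\Theta_{1/q}(a,b)\diag(z,z^{-1})\Theta_q(a,b)$, that is,
\begin{equation}\label{block}
\frac1{[2m]}\begin{pmatrix}z[a]+z^{-1}[b]&(zq^{-m}-z^{-1}q^m)([a][b])^{1/2}\\(zq^m-z^{-1}q^{-m})([a][b])^{1/2}&z[b]+z^{-1}[a]\end{pmatrix}.
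\end{equation}
Put $c_m=[2m]/[m]=q^m+q^{-m}$, so that $c_m\geq c_1=\delta$. We let $\sigma(t)_V$ be the unitary with the blocks
$$
\rho_m(t)=\frac1{c_m}\begin{pmatrix}t&(c_m^2-t^2)^{1/2}\\-(c_m^2-t^2)^{1/2}&t\end{pmatrix}.
$$

For $\mu=0$ and $z=1$, the matrix \eqref{block} is $\rho_m(2)$. This gives (1).

For $\mu=2$, $z=1$ and $m\geq2$, the matrix \eqref{block} is a rotation with nonnegative upper right entry. Its diagonal entries are $([m+1]+[m-1])/[2m]=\delta/c_m$, so it is $\rho_m(\delta)$. For $m=1$ only the lower right entry is present, and it equals $1$. As $\rho_1(\delta)$ is the identity matrix, this gives (2).

If $2<t<\delta$, write $t=z+z^{-1}$ with $q<z<1$, and take $\mu=0$. The diagonal entries of \eqref{block} are $t/c_m$. The upper right entry is positive, the lower left entry is negative, and their product is $(t^2-c_m^2)/c_m^2$. Rescaling the summands $V_2,V_4,\dots$ of $\Poly_0$ one after another by positive numbers therefore conjugates every block to $\rho_m(t)$. So $\sigma(t)_V$ defines a half-braiding in this case as well.

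It suffices to check (3) for $U=V$. If $q=1$ then $\delta=2$ and there is nothing to prove. If $q<1$ then $c_m\to\infty$, so $\rho_m(t)-\rho_m(\delta)\to0$ uniformly in $t$.
\end{proof}

The functor $\varphi$ extends to direct sums of even irreducibles and to bounded intertwiners between them. It preserves the norm of an intertwiner on each isotypical component. When multiplicities are finite, an intertwiner is compact iff these norms tend to zero, so $\varphi$ preserves compactness.

\begin{prop}\label{gamma}
There is a class $\gamma\in KK(Y,\CC)$ with $\Delta^*(\gamma)=[\epsilon]$ in $KK(C^\full(G),\CC)$.
\end{prop}

\begin{proof}
Let $\Hil_\mu=\varphi(\Poly_\mu)$ for even $\mu$, and let $\Hil$ be their direct sum. For $U\in\Rep(H)$ consider the unitaries
$$
\varphi(r_U)^*:\Hil\otimes|U|\to\Hil\otimes\varphi U,\qquad\varphi(\ell_U):\varphi U\otimes\Hil\to\Hil\otimes|U|.
$$
By naturality and \eqref{rules}, they satisfy the relations of the $w^U$ in $L$ and in $L'$, respectively, and the two resulting representations on $\Hil$ commute. Since $L$ is nuclear, we obtain a representation of $L\otimes L'$.

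An element of $L$ of weight $j$ for $\tau$ lowers $\mu$ by $j$, and an element of $L'$ of weight $j$ raises $\mu$ by $j$. Hence $Y$ preserves each $\Hil_\mu$. We call the restricted representation $\pi_\mu$.

By lemma \ref{lr}, the commutator of $\varphi(s)$ with any coefficient of any $w^U$, in $L$ or in $L'$, is compact on each $\Hil_\mu$. The same follows for sums of products of coefficients, and averaging over $T$ shows that such elements are dense in $Y$. Moreover $\varphi(s):\Hil_0\to\Hil_2$ is a coisometry with kernel $\varphi(V_0)=\CC$. Thus $(\pi_0,\pi_2,\varphi(s))$ is an even Fredholm module over $Y$, and we let $\gamma$ be its class.

A unitary half-braiding $\sigma$ on $\Poly_\mu$ defines a representation of $C^\full(G)$ on $\Hil_\mu$, in which $w^U$ acts by $\varphi(\sigma_U)$. By construction, $\pi_\mu\Delta$ is the representation defined by $\sigma^1$. Let $\theta_t$ be the one defined by $\sigma(t)$. By lemma \ref{path}, the triples $(\theta_t,\pi_2\Delta,\varphi(s))$ form a homotopy of Fredholm modules. At $t=2$ we have $\Delta^*(\gamma)$, and at $t=\delta$ we have the sum of $\epsilon$ and a degenerate module.
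\end{proof}

Cuntz's argument \cite{Cu} now disposes of the difference between full and reduced algebras.

\begin{cor}\label{kamenable}
The quotient map $\lambda:C^\full(G)\to C^\red(G)$ is a $KK$-equivalence.
\end{cor}

\begin{proof}
By lemma \ref{nuclear} and proposition \ref{gamma} there is $\gamma_\red\in KK(C^\red(G),\CC)$ with $\lambda^*(\gamma_\red)=[\epsilon]$. By Fell absorption, the comultiplication induces maps
$$
\Delta':C^\red(G)\to C^\red(G)\otimes C^\full(G),\qquad\Delta'':C^\red(G)\to C^\full(G)\otimes C^\red(G).
$$
Let $\eta=(\gamma_\red\otimes1)\circ[\Delta']$. Then $\eta\circ[\lambda]=[(\epsilon\otimes\id)\Delta]=1$. Since $(\id\otimes\lambda)\Delta'=(\lambda\otimes\id)\Delta''$, we also have $[\lambda]\circ\eta=[(\epsilon\otimes\id)\Delta'']=1$.
\end{proof}

\section{The $K$-theory of quantum automorphism groups}\label{seck}

We first show that $N_\iota$ has trivial $T^2$-equivariant $K$-theory. Then we use $\gamma$ to deduce that $K_*(N_\varphi)=0$, and finally we evaluate the sequence \eqref{mv}.

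The following standard fact will be used twice. Let a compact abelian group $\Gamma$ act on a $C^*$-algebra $C$, and let $\Lambda\subset\Gamma$ be a closed subgroup. Call the action of $\Lambda$ \emph{saturated} if for each character of $\Lambda$ there are finitely many multipliers $x_i$ of $C$, homogeneous of that degree, with $\sum x_i^*x_i=1$. In that case $(\Gamma/\Lambda)\ltimes C^\Lambda$ is a full corner of $\Gamma\ltimes C$, so the natural map $K_*^{\Gamma/\Lambda}(C^\Lambda)\to K_*^\Gamma(C)$ is an isomorphism.

Write $R(\TT^2)=\ZZ[z^{\pm1},z'^{\pm1}]$, and let $R_{ij}$ be spanned by the monomials whose exponents are congruent to $(i,j)$ modulo $2$. We put
$$
R_{\rm ev}=R_{00}\oplus R_{11},\qquad R_{\rm odd}=R_{10}\oplus R_{01},\qquad x=z+z^{-1},\qquad y=z'+z'^{-1}.
$$
The torus $\Gamma=\TT^2/\{\pm(1,1)\}$ has representation ring $R_{\rm ev}$, and it acts on $C(SU_q(2))$ by $u\mapsto V(z)uV(z')$.

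\begin{lemma}\label{sphere}
The class of the unit induces an isomorphism
$$
R_{\rm ev}/(x-y)R_{\rm odd}\cong K_0^\Gamma(C(SU_q(2))),
$$
and $K_1^\Gamma(C(SU_q(2)))=0$.
\end{lemma}

\begin{proof}
The generators $\alpha=u_{e_+,e_+}$ and $\beta=u_{e_-,e_+}$ are homogeneous of degrees $a=zz'$ and $b=z^{-1}z'$. We have $R_{\rm ev}=\ZZ[a^{\pm1},b^{\pm1}]$ and $(1-a)(1-b)=z'(y-x)$. So we must show that $K_0^\Gamma$ is $R_{\rm ev}/(1-a)(1-b)$.

For $q=1$ this is the Gysin sequence of the unit sphere in the representation $a\oplus b$. For $q<1$ we use the extension \cite{Wo}
$$
0\to\mathbb K(\ell^2(\mathbb N_0))\otimes C(\TT)\to C(SU_q(2))\to C(\TT)\to0,
$$
in which $\alpha$ acts as a weighted backward shift and $\beta$ as $\diag(q^n)\otimes\id_\TT$. The group $\Gamma$ rotates the circle in the ideal by $b$, and the circle in the quotient by $a$. Thus $K_1^\Gamma$ vanishes for both. The group $K_0^\Gamma$ of the quotient is $R_{\rm ev}/(1-a)$, generated by $[1]$. That of the ideal is $R_{\rm ev}/(1-b)$, generated by the projection $p$ onto the kernel of $\alpha$. The phase of $\alpha$ is a homogeneous coisometry with support $1-p$, so the image of $[p]$ is $(1-a)[1]$ up to a unit of $R_{\rm ev}$. The five lemma gives the claim.
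\end{proof}

\begin{lemma}\label{torus}
We have $K_*^{T^2}(N_\iota)=0$.
\end{lemma}

\begin{proof}
Let $V_x$ and $V_y$ be the space $V$ with $\TT^2$ acting by $V(z)^{-1}$ and $V(z')$, respectively. Their characters are $x$ and $y$, and $u$ is an invariant unitary in $\Hom(V_y,V_x)\otimes C(SU_q(2))$. We have
$$
D_\iota\cong\End(V_x)\oplus\End(V_y),\qquad S_\iota=\End\bigl((V_x\otimes V_x)\oplus(V_y\otimes V_y)\bigr).
$$
Since $w=u_{13}u_{23}$, the invariant unitary $v=\diag(u_{13}^*,u_{23})$ conjugates $w$ to a scalar matrix unit. It commutes with $D_\iota$, because $A_\iota^c=1\otimes\End(V)$ and $A_\iota=\End(V)\otimes1$. Therefore
$$
vM_\iota v^*=\End\bigl((V_y\otimes V_x)\oplus(V_y\otimes V_x)\bigr).
$$
If $W$ is a representation of $\TT^2$ with character in $R_{ij}$, then Morita equivalence via $W$ identifies $K_0^{T^2}(\End(W))$ with $R_{ij}$. So the groups $K_0^{T^2}$ of $D_\iota$, $S_\iota$ and $M_\iota$ are $R_{10}\oplus R_{01}$, $R_{00}$ and $R_{11}$, and the odd groups vanish. The inclusions of $D_\iota$ into $S_\iota$ and $M_\iota$ send $(f,g)$ to $xf+yg$ and $yf+xg$.

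The element $(-1,1)\in\Gamma$ generates a subgroup of order two with quotient $T^2$. Its action on $\End(Q\oplus Q)\otimes C(SU_q(2))$ is saturated, since $\alpha^*\alpha+\beta^*\beta=1$, and the fixed point algebra is $B_\iota$. Lemma \ref{sphere} gives
$$
K_0^{T^2}(B_\iota)=R_{\rm ev}/(x-y)R_{\rm odd},\qquad K_1^{T^2}(B_\iota)=0.
$$
The inclusions of $S_\iota$ and $M_\iota$ induce the quotient map on $R_{00}$ and on $R_{11}$; for $M_\iota$ this holds because $v$ is an invariant unitary. Finally,
$$
(xf+yg)-(yf+xg)=(x-y)(f-g),
$$
and $x-y$ is not a zero divisor. Hence
$$
0\to K_0^{T^2}(D_\iota)\to K_0^{T^2}(S_\iota)\oplus K_0^{T^2}(M_\iota)\to K_0^{T^2}(B_\iota)\to0
$$
is exact. Comparing with the equivariant version of \eqref{mv}, we see that $D_\iota\to P_\iota$ is an isomorphism in $K_*^{T^2}$.
\end{proof}

\begin{prop}\label{transfer}
The inclusion $D_\varphi\to P_\varphi$ induces an isomorphism in $K$-theory.
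\end{prop}

\begin{proof}
Let $C=L\otimes N_\iota\otimes L'$, and let $Z\subset C$ be the fixed point algebra of the action $\tau_z\otimes\tau_{z,z'}^{-1}\otimes\tau_{z'}$ of $T^2$.

We claim that $K_*(Z)=0$. The crossed product $T^2\ltimes N_\iota$ is a subalgebra of $\mathbb K(L^2(T^2))\otimes N_\iota$, so it is separable and of type I. By lemma \ref{torus} and the K\"unneth theorem, the algebra
$$
T^4\ltimes C=\bigl(T^2\ltimes(L\otimes L')\bigr)\otimes\bigl(T^2\ltimes N_\iota\bigr)
$$
has trivial $K$-theory. The torus defining $Z$ is a direct factor of $T^4$. By Takai duality, $T^2\ltimes C$ is therefore stably isomorphic to a crossed product of $T^4\ltimes C$ by $\ZZ^2$, and the Pimsner--Voiculescu sequence gives $K_*(T^2\ltimes C)=0$. The entries of a column of $w^U$ in $L$, and the adjoints of the entries of a row of $w^U$ in $L'$, taken with respect to a weight basis of $U$, show that the action of $T^2$ is saturated. This proves the claim.

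Now apply the characters $\chi_z$ and $\chi_{z'}$ to the first identity in lemma \ref{kappa}. We find that $\kappa_{\varphi,\iota}$ maps $N_\varphi$ into $Z$, and that $\kappa_{\iota,\varphi}\tau_{z,z'}=(\tau_z\otimes\id\otimes\tau_{z'})\kappa_{\iota,\varphi}$. Hence we have $*$-homomorphisms
$$
N_\varphi\xrightarrow{\ \kappa_{\varphi,\iota}\ }Z\xrightarrow{\ \id\otimes\kappa_{\iota,\varphi}\otimes\id\ }Y\otimes N_\varphi\otimes Y,
$$
whose composition is $(\Delta\otimes\id\otimes\Delta)\kappa_{\varphi,\varphi}$. By proposition \ref{gamma}, composing further with $\gamma\otimes1\otimes\gamma$ gives the class of $(\epsilon\otimes\id\otimes\epsilon)\kappa_{\varphi,\varphi}=\id$. So the identity map of $K_*(N_\varphi)$ factors through $K_*(Z)=0$.
\end{proof}

This brings us to the main result, first obtained in \cite{V2}.

\begin{theorem}\label{main}
Let $\omega$ be a $\delta$-form on $A=M_{k_1}(\CC)\oplus\dots\oplus M_{k_n}(\CC)$, where $\dim A\geq4$. Put $G=\Qut(A,\omega)$ and $d=\gcd(k_1,\dots,k_n)$. For both $C(G)=C^\full(G)$ and $C(G)=C^\red(G)$ we have
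$$
K_0(C(G))\cong\ZZ^{(n-1)^2+1}\oplus(\ZZ/d\ZZ)^{2n-1},\qquad K_1(C(G))\cong\ZZ.
$$
\end{theorem}

\begin{proof}
By corollary \ref{kamenable} it suffices to treat $C^\full(G)$, which is Morita equivalent to $B_\varphi$. By \eqref{conj}, the algebras $A^c=A^c_\varphi$ and $wAw^*$ commute, and $M_\varphi$ consists of the $2\times2$ matrices over the algebra they generate. This algebra is $A^c\otimes A$. Indeed, $Q\cong V_0\oplus V_2$ implies that $(\id\otimes h)(w)$ is the projection onto $\CC1$. So $(\id\otimes h)(c\,wew^*)=\omega(e)c\neq0$ for nonzero projections $c\in A^c$ and $e\in A$, and no matrix block of $A^c\otimes A$ is killed.

Thus $D_\varphi$, $S_\varphi$ and $M_\varphi$ are finite dimensional. By proposition \ref{transfer}, the sequence \eqref{mv} becomes
$$
0\to K_1(C(G))\to\ZZ^n\oplus\ZZ^n\xrightarrow{\ \partial\ }\ZZ\oplus(\ZZ^n\otimes\ZZ^n)\to K_0(C(G))\to0.
$$
A minimal projection in the $i$-th block of $A$ or $A^c$ has rank $k_i$ on $\varphi(Q)=A$, and the units of both algebras have class $\mathbf k=(k_1,\dots,k_n)$. Hence
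$$
\partial(f,g)=\bigl(\mathbf k\cdot f+\mathbf k\cdot g,\ f\otimes\mathbf k+\mathbf k\otimes g\bigr).
$$
The first component is the trace of the second, so an automorphism of the target makes it zero. This contributes a summand $\ZZ$ to the cokernel.

Choose a basis $v_1,\dots,v_n$ of $\ZZ^n$ with $\mathbf k=dv_1$. The second component of $\partial$ is $d(f\otimes v_1+v_1\otimes g)$. Its kernel is $\ZZ(v_1,-v_1)$. Its image is spanned by $d$ times the $2n-1$ basis vectors $v_i\otimes v_j$ with $i=1$ or $j=1$, and the remaining $(n-1)^2$ basis vectors survive freely.
\end{proof}

The sequence also provides generators. For $S_n^+$, the assertion on $K_0$ below is contained in \cite{V2}. The arXiv version of that paper observes that the fundamental unitary has a nonzero class in $K_1$, without deciding whether it generates.

\begin{cor}
The class of the defining representation of $G$ is $d$ times a generator of $K_1(C(G))$. For $n\geq4$, the magic unitary $(u_{ij})$ generates $K_1(C(S_n^+))\cong\ZZ$, and $K_0(C(S_n^+))$ is free on $[1]$ and the $[u_{ij}]$ with $i,j<n$.
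\end{cor}

\begin{proof}
The two diagonal projections $p_1,p_2\in D_\varphi$ are equivalent in $S_\varphi$ via a matrix unit, and in $M_\varphi$ via $w$. The two equivalences differ by the unitary $w^Q$. So the connecting map in \eqref{mv} sends $[w^Q]$ to $\pm([p_1]-[p_2])=\pm d(v_1,-v_1)$.

For $S_n^+$, the cokernel of $\partial$ is generated by $[1]$ and the $[u_{ij}]$. The only relations are that each row and each column sums to $[1]$.
\end{proof}

\end{document}
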